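\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Incremental $(k,z)$-Clustering on Graphs by Lazy Local Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $(k,z)$-clustering problem asks for $k$ centers in a weighted undirected graph that minimize the sum, over all vertices, of the $z$-th power of the distance to the nearest center. Cruciani, Forster, and Skarlatos [ICALP 2026] showed that a constant-factor approximation can be maintained under edge insertions in total time $\tilde O(km^{1+o(1)}+k^{1+1/\lambda}m)$, for every constant $\lambda\ge1$. Their proof combines a multi-level bicriteria algorithm, a dynamic spanner, and a static clustering algorithm.

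We give a short proof that needs none of these components. Our algorithm samples logarithmically many vertices in proportion to their current cost, and keeps its centers until the cost has dropped slightly or can be lowered slightly by swapping in a sample. The only result we import is incremental approximate single-source shortest paths, which the earlier proof also uses. The resulting theorem is somewhat stronger: the total update time is $\tilde O(km^{1+o(1)})$, and the adversary may be adaptive.
\end{abstract}

\section{Introduction}

The $(k,z)$-clustering objective contains $k$-median ($z=1$) and $k$-means ($z=2$) as special cases. We study it in the shortest-path metric of a graph with $n$ vertices and $m$ edges, where an algorithm has to compute every distance it wants to use.

\paragraph{Static graphs.}
Thorup~\cite{Tho05} gave a constant-factor approximation for $k$-median in near-linear time. For general $z$, the algorithms of Dupr\'e la Tour and Saulpic~\cite{DS24} and of Jiang, Jin, Lou, and Lu~\cite{JJLL25} come close to linear time, and near-linear time was reached by Forster, Nazari, Rao, and Skarlatos~\cite{FNRS26}. (The word ``incremental'' in~\cite{FNRS26} refers to nested solutions for a fixed graph.)

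\paragraph{Dynamic point sets and dynamic graphs.}
When points are inserted into and deleted from a fixed metric space, a constant-factor approximation for $k$-median can be maintained in $\tilde O(k)$ time per update~\cite{BCF25,Fan26}; see also~\cite{BCG24}. These results assume a distance oracle and do not cover edge updates, each of which may change most distances. Under edge updates, $k$-center was studied in~\cite{CFG24}. Cruciani, Forster, and Skarlatos~\cite{CFS26} then obtained the first result for $(k,z)$-clustering: for every constant $\lambda\ge1$, an $O(1)$-approximation under edge insertions against an oblivious adversary, with total update time $\tilde O(km^{1+o(1)}+k^{1+1/\lambda}m)$ and amortized update time $\tilde O(kn^{o(1)}+k^{1+1/\lambda})$. We know of no other proof of this theorem. Its two stages are both substantial, which suggests the following question.

\begin{center}
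\fbox{\parbox{0.88\textwidth}{\centering Can $k$ good centers be maintained under edge insertions directly, without first compressing the graph?}}
\end{center}

\subsection{Our Contributions}

We show that single-swap local search, run lazily, suffices.

\begin{theorem}\label{thm:main}
Fix a constant $z\ge1$. Let $G$ be a weighted undirected graph that receives edge insertions, and let $k\ge1$. There is a randomized algorithm that maintains at most $k$ centers which, with high probability, form an $O(1)$-approximate $(k,z)$-clustering after every insertion. Its total update time is $\tilde O(km^{1+o(1)})$ and its amortized update time is $\tilde O(kn^{o(1)})$. The time bounds always hold, and the approximation guarantee holds against an adaptive adversary.
\end{theorem}

This implies the main result of~\cite[Theorem~1.2]{CFS26} for every $\lambda$. Our approximation ratio is $24(42z)^z$, and we have not tried to optimize it.

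The proof does not pass through a bicriteria solution. However, the bicriteria algorithm of~\cite[Theorem~1.1]{CFS26} is of interest in itself, since its running time does not depend on $k$. Our method gives such an algorithm with little extra work.

\begin{theorem}\label{thm:bicriteria}
In the setting of Theorem~\ref{thm:main}, one can maintain a set $S$ of $O(k\log^2(nW))$ vertices and an assignment $\sigma\colon V\to S$ such that, with high probability, $\sum_v\dist(v,\sigma(v))^z=O(\OPT)$ after every insertion. The total time is $\tilde O(n+m^{1+o(1)})$, where the term $n$ pays for writing down the assignment.
\end{theorem}

\paragraph{Comparison with the earlier proof.}
The first stage of~\cite{CFS26} makes the successive sampling algorithm of Mettu and Plaxton~\cite{MP04} incremental. It maintains a hierarchy of balls whose radii are monotone both in time and across levels, together with sets of vertices that leak between levels. The second stage maintains a dynamic spanner~\cite{BKS12} on the resulting centers, and after each update it runs a vertex-weighted version of the static algorithm of~\cite{DS24}. We replace both stages by one loop (Algorithm~\ref{alg:main}), analyzed in four short lemmas. The one external result that remains is the shortest-path data structure of Liu~\cite{Liu25}, which both stages of~\cite{CFS26} rely on.

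\paragraph{Origin of the ideas.}
The static ingredients are known, and we prove them in full in the form we need. Sampling in proportion to cost comes from $k$-means++~\cite{AV07}. Lattanzi and Sohler~\cite{LS19} showed for Euclidean $k$-means that such a sample yields an improving swap with constant probability; see also~\cite{CGPR20}. Jiang et al.~\cite{JJLL25} extended this to $(k,z)$-clustering with approximate distances. Lemma~\ref{lem:swap} is a version of these results. Its proof uses the pairing of centers from~\cite{AGK04,GT08} and cluster cores in the style of~\cite{ADK09}. Randomized local search was applied to dynamic point sets in~\cite{BCG24}, and the batch sampling behind Theorem~\ref{thm:bicriteria} goes back to~\cite{ADK09,AJM09}. Discarding random choices once they affect the output is a familiar defense against adaptive adversaries~\cite{BJWY20}.

What we add is the observation that, under edge insertions, one small sample keeps certifying the current centers for as long as neither they nor any swap with a sample makes progress (Lemma~\ref{lem:approx}).

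\subsection{Structure of the Paper}

Section~\ref{sec:overview} outlines the argument and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:static} analyzes one sampled swap in a static graph, and Section~\ref{sec:incremental} proves Theorem~\ref{thm:main}. Section~\ref{sec:bicriteria} proves Theorem~\ref{thm:bicriteria} and is not needed for the main result.

\section{Technical Overview}\label{sec:overview}

\paragraph{Few swaps are needed.}
An edge insertion never raises the cost of a solution. Local search that insists on improving the cost by a factor $1-\frac1{4k}$ therefore takes only $\tilde O(k)$ steps over the \emph{entire} update sequence. Within our budget, every step can start polylogarithmically many new incremental shortest-path computations. The difficulty is to notice when a step is due, since we cannot watch all $n$ candidate centers.

\paragraph{Few candidates need watching.}
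If the current centers are far from optimal, then the vertices that can be swapped in profitably carry a constant fraction of the cost. We sample logarithmically many vertices in proportion to their cost and watch only those.

\paragraph{Old samples remain good.}
The samples may have been drawn many insertions before the centers become bad. In the meantime, the cost of each vertex has only gone down, while the total cost has barely changed, or else we would have drawn new samples. Hence a set that carries a constant fraction of the cost now already did so at the time of sampling, and it is likely to contain a sample.

\section{Preliminaries}\label{sec:prelim}

We use the model of~\cite{CFS26}. The graph $G=(V,E,w)$ has a fixed set of $n$ vertices and edge weights in $[1,W]$, where $W$ is a known bound, polynomial in $n$. Initial edges count as insertions, and $m\le n^2$ is the total number of edges. Arithmetic takes unit time, and $\tilde O(\cdot)$ suppresses factors polylogarithmic in $nW$. For $C\subseteq V$, let
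\[
\cost^z(C)\coloneqq\sum_{v\in V}\dist(v,C)^z,\qquad \OPT\coloneqq\min_{|C|\le k}\cost^z(C).
\]
We assume $k<n$, as otherwise $V$ is optimal. An \emph{adaptive} adversary chooses each edge after seeing all solutions reported so far. We write $C+p-x$ for $(C\cup\{p\})\setminus\{x\}$, and fix the constants
\[
\epsilon\coloneqq\frac1{20z},\qquad K\coloneqq2(42z)^z,\qquad \rho\coloneqq12K .
\]
They satisfy $(1+\epsilon)^{2z}\le e^{1/10}<\frac98$ and $K\ge2(2+2/\epsilon)^z\ge3\cdot4^z$.

\begin{lemma}[incremental SSSP, {\cite[Theorem~1]{Liu25}}]\label{lem:sssp}
Let $\epsilon>0$ be a constant. For a directed graph with a source $p$ that undergoes $m$ insertions of edges with integer lengths in $[1,W]$, a deterministic data structure explicitly maintains estimates $\delta_p(v)$ with $\dist(p,v)\le\delta_p(v)\le(1+\epsilon)\dist(p,v)$ for all $v$, in total time $m^{1+o(1)}\log W$.
\end{lemma}

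The lemma applies to our graphs: replace each edge by two arcs, round weights up to multiples of $\epsilon/3$, rescale, and use accuracy $\epsilon/3$. Since the estimates are explicit, the time bound also bounds the number of changes to them. We keep the smallest estimate seen so far for each vertex, so estimates never increase.

\paragraph{Estimated costs.}
For every $p\in V$, imagine a copy of this data structure with source $p$ that is fed all edges in order, and let $D(p,v)\coloneqq\delta_p(v)^z$. The function $D$ is determined by the edge sequence and is non-increasing over time. It satisfies
\begin{equation}\label{eq:D}
\dist(p,v)^z\;\le\;D(p,v)\;\le\;(1+\epsilon)^z\dist(p,v)^z\;\le\;2\dist(p,v)^z .
\end{equation}
For $C,X\subseteq V$ with $C\neq\emptyset$, define
\[
D(C,v)\coloneqq\min_{c\in C}D(c,v),\qquad D(C,X)\coloneqq\sum_{v\in X}D(C,v),\qquad \Phi(C)\coloneqq D(C,V),
\]
and write $D(p,X)$ for $D(\{p\},X)$. Note that $\cost^z(C)\le\Phi(C)$.

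\section{Sampled Swaps in a Static Graph}\label{sec:static}

In this section, $G$ is a fixed connected graph and $D$ is any function satisfying~\eqref{eq:D}. Let $C^*$ be an optimal solution with exactly $k$ centers. Partition $V$ into clusters $V_o$, for $o\in C^*$, by assigning every vertex to a nearest center, and let $\OPT_o\coloneqq\sum_{v\in V_o}\dist(v,o)^z$. The \emph{core} of $V_o$ is
\[
A_o\coloneqq\{p\in V_o\mid \dist(p,o)^z\le2\,\OPT_o/|V_o|\}.
\]
By Markov's inequality, $|A_o|\ge|V_o|/2$. The first lemma says that every core vertex serves its cluster well, and that an expensive cluster has an expensive core.

\begin{lemma}\label{lem:core}
For every $o\in C^*$ and every nonempty $C\subseteq V$:
\begin{enumerate}
\item[(a)] $D(p,V_o)\le K\,\OPT_o$ for all $p\in A_o$;
\item[(b)] $D(C,A_o)\ge2^{-z-1}\big(D(C,V_o)-K\,\OPT_o\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p\in A_o$. By~\eqref{eq:D}, the triangle inequality, and $(x+y)^z\le2^{z-1}(x^z+y^z)$,
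\[
D(p,V_o)\;\le\;2^z\sum_{v\in V_o}\big(\dist(p,o)^z+\dist(o,v)^z\big)\;\le\;3\cdot2^z\,\OPT_o ,
\]
which gives (a). The same three facts give $D(C,v)\le2^z\big(D(C,p)+D(p,v)\big)$ for every $v$. Summing over $v\in V_o$, we get
\[
D(C,V_o)\;\le\;2^z|V_o|\,D(C,p)+3\cdot4^z\,\OPT_o .
\]
Averaging over $p\in A_o$ and using $|V_o|\le2|A_o|$ proves (b).
\end{proof}

Given a set $C$ of $k$ centers, call a vertex $p$ \emph{improving} if $\Phi(C+p-c)\le(1-\frac1{4k})\Phi(C)$ for some $c\in C$.

\begin{lemma}[cf.~\cite{LS19,JJLL25}]\label{lem:swap}
If $|C|=k$ and $\Phi(C)\ge\rho\,\OPT$, then the set $I$ of improving vertices satisfies $D(C,I)\ge2^{-z-3}\,\Phi(C)$.
\end{lemma}

\begin{proof}
\emph{Pairing the centers.} For $o\in C^*$, let $\pi(o)$ be a center of $C$ nearest to $o$. We choose centers $c_o\in C$ such that $c_o\ne\pi(o')$ for all $o'\ne o$, and no center is chosen more than twice. If no other optimal center has the same image as $o$, take $c_o=\pi(o)$. If $j$ optimal centers remain, they have at most $j/2$ images. So at least $j/2$ centers of $C$ lie outside $\pi(C^*)$, and we use each of these at most twice.

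\emph{Removing a center.} For $o'\in C^*$ and $v\in V_{o'}$, the triangle inequality gives
\[
\dist(v,\pi(o'))\;\le\;\dist(v,o')+\dist(o',C)\;\le\;\dist(v,C)+2\dist(v,C^*).
\]
Since $x+y\le\max\{(1+\epsilon)x,(1+1/\epsilon)y\}$ for $x,y\ge0$, it follows from~\eqref{eq:D} that
\begin{equation}\label{eq:reassign}
D(\pi(o'),v)\;\le\;(1+\epsilon)^{2z}\dist(v,C)^z+2(2+2/\epsilon)^z\dist(v,C^*)^z\;\le\;D(C,v)+r(v),
\end{equation}
where $r(v)\coloneqq\frac18D(C,v)+K\dist(v,C^*)^z$. Assign every vertex $v$ to a center attaining $D(C,v)$, and let $R(c)$ be the sum of $r(v)$ over the vertices assigned to $c$. Then $\sum_{c\in C}R(c)=\frac18\Phi(C)+K\,\OPT$.

\emph{Swapping.} Let $p\in A_o$ and consider $C+p-c_o$. Send all of $V_o$ to $p$. If a vertex of another cluster $V_{o'}$ was assigned to $c_o$, send it to $\pi(o')$, which is still a center. Lemma~\ref{lem:core}(a) and~\eqref{eq:reassign} show that
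\[
\Phi(C+p-c_o)\le\Phi(C)-g_o,\qquad\text{where } g_o\coloneqq D(C,V_o)-K\,\OPT_o-R(c_o).
\]
As no center is chosen more than twice and $\Phi(C)\ge12K\,\OPT$,
\[
\sum_{o\in C^*}g_o\;\ge\;\tfrac34\Phi(C)-3K\,\OPT\;\ge\;\tfrac12\Phi(C).
\]
The terms smaller than $\frac1{4k}\Phi(C)$ add up to at most $\frac14\Phi(C)$, so the other terms add up to at least $\frac14\Phi(C)$. For each of these other terms we have $A_o\subseteq I$, and $D(C,A_o)\ge2^{-z-1}g_o$ by Lemma~\ref{lem:core}(b). The cores are disjoint, so summing proves the lemma.
\end{proof}

\section{Incremental $(k,z)$-Clustering by Lazy Local Search}\label{sec:incremental}

Until Section~\ref{sec:together}, we assume that the initial graph is connected and that we are given an upper bound $M$ on the final number of edges. In particular, $k<n\le M+1$.

\subsection{The Algorithm}

Let $s\coloneqq\lceil2^{z+4}(a+2)\ln(nW)\rceil$, where the constant $a\ge1$ controls the failure probability. We call an iteration of the outer loop of Algorithm~\ref{alg:main} a \emph{round}. A round may span many insertions or none. The functions $D$ and $\Phi$ always refer to the current graph, whereas the number $T$ stays fixed throughout a round.

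\begin{algorithm}[H]
\caption{Lazy Local Search}\label{alg:main}
\begin{algorithmic}[1]
\State $C\gets$ any $k$ vertices
\Loop
  \State $T\gets\Phi(C)$
  \State $Q\gets$ $s$ independent samples, each equal to $p$ with probability $D(C,p)/T$ \label{line:sample}
  \State $\mathcal N\gets\{C+p-x\mid p\in Q,\ x\in C\cup\{p\}\}$ \Comment{$C$ itself belongs to $\mathcal N$}
  \While{$\Phi(C')>(1-\frac1{4k})\,T$ for all $C'\in\mathcal N$} \label{line:test}
    \State report $C$, wait for the next edge, and insert it
  \EndWhile
  \State $C\gets$ a set $C'\in\mathcal N$ minimizing $\Phi(C')$
\EndLoop
\end{algorithmic}
\end{algorithm}

Vertices of $C$ have sampling probability zero, so every set in $\mathcal N$ has exactly $k$ vertices. Only the SSSP data structures with sources in $C\cup Q$ are actually run. When a vertex is sampled, we start its data structure and replay all edges inserted so far.

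\subsection{Analysis of the Update Time}

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:main} has $O(k\log(nW))$ rounds and runs in total time $\tilde O(kM^{1+o(1)})$.
\end{lemma}

\begin{proof}
From one round to the next, $T$ shrinks by a factor of $1-\frac1{4k}$ or more. Since $k<n$ and the graph is connected, $1\le T\le2n(nW)^z$. This bounds the number of rounds. We therefore start $\tilde O(k)$ SSSP data structures in all. Their total running time, and the total number of changes to their estimates, is $\tilde O(kM^{1+o(1)})$.

It remains to maintain $\Phi$ on $\mathcal N$. Each vertex $v$ keeps the values $D(c,v)$, for $c\in C$, in a balanced search tree. Building the trees takes $\tilde O(kn)$ time, and updating them after a swap takes $\tilde O(n)$ time. Fix $p\in Q$. Let $D_1(v)\le D_2(v)$ be the two smallest of the values $D(x,v)$ with $x\in C\cup\{p\}$, and let $x(v)$ attain $D_1(v)$. These can be found in $O(\log n)$ time, and
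\[
\Phi(C+p-x)\;=\;\sum_{v\in V}D_1(v)\;+\sum_{v:\,x(v)=x}\big(D_2(v)-D_1(v)\big).
\]
For each $p\in Q$, we store the first sum once and the second sum for each $x$. A vertex contributes to only $2s$ stored sums. Hence starting a round, including the sampling, takes $\tilde O(n)$ time, and processing a changed estimate takes $\tilde O(1)$ time. The test in Line~\ref{line:test} takes $O(ks)$ time and is run once per round and once per insertion. As $k<n\le M+1$, all of this is within the claimed bound.
\end{proof}

\subsection{Analysis of the Approximation Ratio}

\begin{lemma}\label{lem:approx}
With probability $1-O((nW)^{-a})$, every set reported by Algorithm~\ref{alg:main} has cost at most $\rho\,\OPT$ in the graph for which it is reported, even against an adaptive adversary.
\end{lemma}

\begin{proof}
Consider one round. Fix the adversary's random choices and the execution up to Line~\ref{line:sample}; this fixes $C$ and $T$. Let $G_0$ be the current graph, and let $G_1,G_2,\dots$ be the graphs that the adversary would produce if $C$ were reported forever. This sequence does not depend on $Q$, and it is the true sequence for as long as the round lasts. We use a subscript $t$ for quantities in $G_t$.

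Let $\tau\ge0$ be the first index with $\Phi_\tau(C)\ge\rho\,\OPT_\tau$. Reporting $C$ is correct at all earlier times, and at all times if there is no such index. It thus suffices to show that the condition in Line~\ref{line:test} is likely to be false in $G_\tau$, for then the round ends before $C$ is reported for $G_\tau$.

If $\Phi_\tau(C)\le(1-\frac1{4k})T$, the condition is false because $C\in\mathcal N$. Otherwise $\Phi_\tau(C)\ge T/2$. Let $I$ be the set of improving vertices in $G_\tau$, which does not depend on $Q$. Since estimates never increase, Lemma~\ref{lem:swap} shows that each sample lies in $I$ with probability
\[
\frac{D_0(C,I)}{T}\;\ge\;\frac{D_\tau(C,I)}{T}\;\ge\;2^{-z-3}\,\frac{\Phi_\tau(C)}{T}\;\ge\;2^{-z-4}.
\]
So $Q$ misses $I$ with probability at most $\exp(-2^{-z-4}s)\le(nW)^{-a-2}$. If $Q$ meets $I$, then some $C'\in\mathcal N$ satisfies $\Phi_\tau(C')\le(1-\frac1{4k})\Phi_\tau(C)\le(1-\frac1{4k})T$, and the condition is again false. A union bound over the $O(k\log(nW))$ rounds finishes the proof.
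\end{proof}

\subsection{Putting Everything Together}\label{sec:together}

Lemmas~\ref{lem:time} and~\ref{lem:approx} prove Theorem~\ref{thm:main} for connected graphs when $m$ is known. The general case, which allows an empty initial graph and $m$ much smaller than $n$, follows by doubling and by adding heavy edges (as also done in~\cite{CFS26}).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\bar m$ be the smallest power of two that is at least the current number of edges. We restart whenever $\bar m$ changes.

\emph{Isolated vertices.} At a restart, choose a set $U$ of $\min(n,2\bar m)$ vertices that contains all non-isolated ones. If a later edge has an endpoint $u\notin U$, then $U$ contains a vertex $u'$ that remains isolated, and we let $u$ take the place of $u'$. Both were isolated before this insertion, so this is only a renaming, and we may treat $U$ as fixed. Every solution of finite cost contains $V\setminus U$, which leaves $k'\coloneqq k-|V\setminus U|<|U|$ centers for $U$. If $k'<1$, then $\OPT=\infty$ and we report any single vertex.

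\emph{Connectivity.} If $k'\ge1$, form $G'$ from $G[U]$ by adding a path through $U$ whose edges have weight $W'\coloneqq\rho n^2W$. Run Algorithm~\ref{alg:main} on $G'$ with $k'$ centers and $M=3\bar m$, and report its output $C$ together with $V\setminus U$. By Lemma~\ref{lem:approx} and $W'\ge n$, it fails with probability $O(n^{-a})$; over all restarts, this is $O(n^{-a}\log n)$. Suppose that it does not fail and that $\OPT$ is finite, so that $\OPT<n(nW)^z$. The optimum of $G'$ with $k'$ centers is at most $\OPT$. Hence the cost of $C$ in $G'$ is at most $\rho\,\OPT<(W')^z$. No vertex can then use a heavy edge to reach its nearest center, so the reported solution has the same cost in $G$.

\emph{Time.} By Lemma~\ref{lem:time}, the time from one restart to the next is $\tilde O(k\bar m^{1+o(1)})$. This includes writing down $V\setminus U$, which has fewer than $k$ vertices whenever we report it. The sum over all values of $\bar m$ is $\tilde O(km^{1+o(1)})$. Since $m\le n^2$, this is $\tilde O(kn^{o(1)})$ per insertion.
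\end{proof}

\section{Incremental Bicriteria Approximation}\label{sec:bicriteria}

If extra centers are allowed, we can add all samples at once. A single SSSP data structure per round then suffices.

\begin{proof}[Proof of Theorem~\ref{thm:bicriteria}]
First make the assumptions stated at the start of Section~\ref{sec:incremental}. Initially, $S$ consists of one arbitrary vertex. Each round proceeds as follows.
\begin{enumerate}
\item Use Dijkstra's algorithm to compute $T\coloneqq\cost^z(S)$ and an assignment $\sigma$ of each vertex to a nearest vertex of $S$. If $T=0$, report $S$ and $\sigma$ forever.
\item Draw a set $Q$ of $ks$ independent samples, each equal to $p$ with probability $\dist(p,S)^z/T$.
\item Contract $S\cup Q$ into one source and use Lemma~\ref{lem:sssp} to maintain a value $\Psi$ between $\cost^z(S\cup Q)$ and $2\cost^z(S\cup Q)$. While $\Psi>T/2$, report $S$ and $\sigma$ and insert the next edge. Then set $S\gets S\cup Q$.
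\end{enumerate}
Each round at least halves $T$, so there are $O(\log(nW))$ rounds. Thus $|S|=O(k\log^2(nW))$, and the total time is $\tilde O(M^{1+o(1)})$.

Fix a round and define $G_0,G_1,\dots$ as in the proof of Lemma~\ref{lem:approx}. Let $\tau$ be the first index with $T\ge8K\,\OPT_\tau$. At all earlier times, $\sigma$ costs at most $T<8K\,\OPT$. Apply Lemma~\ref{lem:core} to $G_\tau$ with $D=\dist^z$, and call a cluster $V_o$ \emph{expensive} if $D(S,V_o)\ge K\,\OPT_o+\frac{T}{8k}$. By part (b), and because distances never increase, each sample hits the core of a given expensive cluster with probability at least $2^{-z-4}/k$. So $Q$ hits all these cores, except with probability at most $k(nW)^{-a-2}$. In that event, part (a) shows that every cluster $V_o$ costs at most $K\,\OPT_o+\frac{T}{8k}$ under $S\cup Q$. Then $\Psi\le2(K\,\OPT_\tau+T/8)\le T/2$ in $G_\tau$, and the round ends before $\sigma$ is reported for $G_\tau$. A union bound over the rounds gives the claim.

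For general graphs, use the reduction of Section~\ref{sec:together} and assign each vertex outside $U$ to itself. Writing down the output adds $O(n)$ time for each of the $O(\log n)$ restarts.
\end{proof}

\begin{thebibliography}{BJWY20}\small

\bibitem[ADK09]{ADK09} A.~Aggarwal, A.~Deshpande, and R.~Kannan. Adaptive sampling for $k$-means clustering. APPROX-RANDOM 2009.

\bibitem[AGK+04]{AGK04} V.~Arya, N.~Garg, R.~Khandekar, A.~Meyerson, K.~Munagala, and V.~Pandit. Local search heuristics for $k$-median and facility location problems. \emph{SIAM J. Comput.} 33(3), 2004.

\bibitem[AJM09]{AJM09} N.~Ailon, R.~Jaiswal, and C.~Monteleoni. Streaming $k$-means approximation. NIPS 2009.

\bibitem[AV07]{AV07} D.~Arthur and S.~Vassilvitskii. $k$-means++: the advantages of careful seeding. SODA 2007.

\bibitem[BCF25]{BCF25} S.~Bhattacharya, M.~Costa, and E.~Farokhnejad. Fully dynamic $k$-median with near-optimal update time and recourse. STOC 2025.

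\bibitem[BCG+24]{BCG24} S.~Bhattacharya, M.~Costa, N.~Garg, S.~Lattanzi, and N.~Parotsidis. Fully dynamic $k$-clustering with fast update time and small recourse. FOCS 2024. arXiv:2408.01325.

\bibitem[BJWY20]{BJWY20} O.~Ben-Eliezer, R.~Jayaram, D.~P.~Woodruff, and E.~Yogev. A framework for adversarially robust streaming algorithms. PODS 2020.

\bibitem[BKS12]{BKS12} S.~Baswana, S.~Khurana, and S.~Sarkar. Fully dynamic randomized algorithms for graph spanners. \emph{ACM Trans. Algorithms} 8(4), 2012.

\bibitem[CFG+24]{CFG24} E.~Cruciani, S.~Forster, G.~Goranci, Y.~Nazari, and A.~Skarlatos. Dynamic algorithms for $k$-center on graphs. SODA 2024.

\bibitem[CFS26]{CFS26} E.~Cruciani, S.~Forster, and A.~Skarlatos. Incremental $(k,z)$-clustering on graphs. ICALP 2026. Theorem numbers refer to arXiv:2602.08542.

\bibitem[CGPR20]{CGPR20} D.~Choo, C.~Grunau, J.~Portmann, and V.~Rozho\v{n}. $k$-means++: few more steps yield constant approximation. ICML 2020. arXiv:2002.07784.

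\bibitem[DS24]{DS24} M.~Dupr\'e la Tour and D.~Saulpic. Faster and simpler greedy algorithm for $k$-median and $k$-means. arXiv:2407.11217.

\bibitem[Fan26]{Fan26} C.~Fan. Dynamic $k$-median with worst-case update time and recourse. arXiv:2611.17296, 2026.

\bibitem[FNRS26]{FNRS26} S.~Forster, Y.~Nazari, R.~Rao K.~N., and A.~Skarlatos. Faster randomized and deterministic $k$-clustering on graphs. arXiv:2607.07615, 2026.

\bibitem[GT08]{GT08} A.~Gupta and K.~Tangwongsan. Simpler analyses of local search algorithms for facility location. arXiv:0809.2554, 2008.

\bibitem[JJLL25]{JJLL25} S.~H.-C.~Jiang, Y.~Jin, J.~Lou, and P.~Lu. Local search for clustering in almost-linear time. arXiv:2504.03513, 2025.

\bibitem[Liu25]{Liu25} Y.~P.~Liu. Incremental shortest paths in almost linear time via a modified interior point method. arXiv:2506.19207, 2025.

\bibitem[LS19]{LS19} S.~Lattanzi and C.~Sohler. A better $k$-means++ algorithm via local search. ICML 2019, PMLR 97:3662--3671.

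\bibitem[MP04]{MP04} R.~R.~Mettu and C.~G.~Plaxton. Optimal time bounds for approximate clustering. \emph{Machine Learning} 56, 2004.

\bibitem[Tho05]{Tho05} M.~Thorup. Quick $k$-median, $k$-center, and facility location for sparse graphs. \emph{SIAM J. Comput.} 34(2), 2005.

\end{thebibliography}

\end{document}
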